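# Nonholonomic Chaplygin systems without periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** A natural Hamiltonian system has a periodic orbit on every compact regular energy level, and so does every $\phi$-simple Chaplygin system. We show that this fails for general Chaplygin systems with $r\ge3$ degrees of freedom. Given any reduced kinetic metric, any potential, and any regular energy whose Hill region $M$ is compact with $(-1)^r\chi(M)\ge0$, we construct a gyroscopic tensor for which that level has no periodic orbit. This covers all spheres $S^r$, all closed shape spaces of odd dimension, and potential wells of even dimension. We also construct systems that preserve the Liouville measure and have no periodic orbit, on every closed manifold of dimension at least three with a free $\mathbb T^2$-action.

## 1. Introduction

Much of the geometric theory of nonholonomic systems asks which features of Hamiltonian mechanics survive the constraints. The question is usually put for first integrals, invariant measures and symplectic forms. Here we put it for periodic orbits.

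For a natural Hamiltonian system, every compact regular energy level contains a periodic orbit. When the Hill region is a closed manifold, this is the Lyusternik–Fet theorem [15] for the Jacobi metric. When it has boundary, the result is due to Seifert [19] for a ball, and to Bolotin [3] and Benci [2] in general.

A *Chaplygin system* is a nonholonomic system whose constraints form a principal connection on a bundle $Q\to S=Q/G$, and whose Lagrangian is $G$-invariant. It reduces to a reversible, energy-preserving second order system on the *shape space* $S$, of dimension $r$. Building on Koiller [11] and Cantrijn et al. [5], García-Naranjo and Marrero [8] organised the theory of these systems around the *gyroscopic tensor* $\mathcal T$, which carries all the non-Hamiltonian terms. They call a system *$\phi$-simple* if
$$\mathcal T(Y,Z)=\beta(Z)Y-\beta(Y)Z \tag{1.1}$$
with $\beta=d\phi$, and they show that it is then Hamiltonian after a change of time. Such systems inherit the periodic orbits above.

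**The periodic orbit problem**

*Does every compact regular energy level of a reduced Chaplygin system contain a periodic orbit? Does it at least when there is an invariant measure?*

This is the nonholonomic form of Seifert's question [20], and a companion to the closed geodesic problems collected in [4]. We have not found it stated in print for this class of systems.

The only counterexample we know in the literature is a flat torus with tensor (1.1) and a constant irrational $\beta$. The equations are then those of a Gaussian thermostat, studied by Wojtkowski [22]; see [14] for generic properties of such flows. That example has no smooth invariant measure, and says nothing about spheres or potential wells.

The classical aperiodic flows [21, 12, 13, 9] are obtained by inserting plugs in small regions of phase space. This cannot be done directly here, because the nonholonomic force is quadratic in the velocity and cannot be localised in its direction.

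We answer both questions in the negative, by treating the gyroscopic tensor as an object to be designed.

**Aperiodic energy levels**

We keep the form (1.1) and give up the exactness of $\beta$. A suitable $\beta$ turns every velocity monotonically towards a prescribed vector field on $S$. Periodic orbits can then only be closed orbits of that field, and these can be removed by plugs in the shape space.

The construction works for $r\ge3$ whenever the Hill region satisfies $(-1)^r\chi(M)\ge0$. In particular, every Riemannian sphere $S^r$ with $r\ge3$ is the shape space of a purely kinetic Chaplygin system with no periodic orbit. By contrast, a recent preprint [18] gives infinitely many closed geodesics for every Riemannian metric on these spheres.

The device of making a given vector field an invariant graph goes back to Mañé [16]. Its use to produce attractors is familiar for conformally symplectic systems [17].

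**Aperiodic systems with an invariant measure**

The trace of $\mathcal T$ governs the existence of an invariant measure. Using a traceless tensor, we obtain aperiodic systems that preserve the Liouville measure on every closed manifold of dimension at least three with a free $\mathbb T^2$-action. These include simply connected manifolds such as $S^3\times S^3$ and $\mathrm{SU}(3)$.

**What is not settled**

We do not decide whether aperiodic systems exist over Hill regions with $(-1)^r\chi(M)<0$, and we do not treat $r=2$.

**Structure of the paper**

Section 2 recalls the facts we use, and Section 3 contains the constructions. Sections 4 and 5 give examples and open questions. The appendix proves a lemma on plugs. The main statements are:

- Proposition 3.1: every skew-symmetric $(1,2)$ tensor is a gyroscopic tensor.
- Theorem 3.3 and Corollary 3.4: energy levels without periodic orbits.
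- Theorem 3.6: aperiodic systems with an invariant measure.

## 2. Preliminaries

All objects are $C^\infty$. By a periodic orbit we mean a non-constant periodic solution of the reduced equations.

### 2.1 Chaplygin systems and the gyroscopic tensor

Let $\pi:Q\to S$ be a principal $G$-bundle with a principal connection $D$ and horizontal lift $\operatorname{hor}$. Let $Q$ carry a $G$-invariant metric and a $G$-invariant potential. These induce a metric $g=\langle\cdot,\cdot\rangle$ on $S$, through horizontal lifts, and a potential $U$ on $S$.

If $\mathcal P:TQ\to D$ is the orthogonal projection, the gyroscopic tensor is
$$\mathcal T(Y,Z)=T\pi\big(\mathcal P[\operatorname{hor}Y,\operatorname{hor}Z]\big)-[Y,Z]. \tag{2.1}$$

Let $\nabla$ be the Levi-Civita connection of $g$, and put $v=\dot s$. The reduced equations of [8, §3.2] are
$$\langle\nabla_vv,Y\rangle=-dU(Y)-\langle\mathcal T(Y,v),v\rangle\qquad\text{for all }Y. \tag{2.2}$$
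In a local orthonormal frame $\{X_a\}$, with $v=\sum v_aX_a$, they read
$$\dot v_a=-X_a[U]-\sum_b\big\langle [X_a,X_b]+\mathcal T(X_a,X_b),\,v\big\rangle\,v_b. \tag{2.3}$$

The energy $\frac12|v|^2+U$ is conserved. If $h$ is a regular value of $U$, a *Hill region* is a connected component $M$ of $\{U\le h\}$. It is a manifold, and its possibly empty boundary lies in $\{U=h\}$.

### 2.2 Invariant measures and Hamiltonisation

The trace of $\mathcal T$ is the 1-form
$$\Theta(Y)=\sum_a\langle\mathcal T(X_a,Y),X_a\rangle .$$
If $\Theta=0$, the reduced flow preserves the Liouville measure of $T^*S$; see [5] and [8, §3.3].

A $\phi$-simple system becomes Hamiltonian in the time $d\tau=e^{\phi}dt$ [8, §3.5]. More precisely, it becomes the natural system with kinetic metric $e^{2\phi}g$ and potential $U$. By [15, 3, 2], it has a periodic orbit over every compact Hill region.

### 2.3 Vector fields without closed orbits

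The following consequence of the work of Wilson and Kuperberg is proved in Appendix A.

**Lemma 2.1.** *Let $M_0$ be a compact connected manifold of dimension at least $3$, possibly with boundary, with $\chi(M_0)=0$. Let $X_0$ be a nowhere vanishing vector field defined near $\partial M_0$ and pointing inwards. Then there is a nowhere vanishing vector field on $M_0$ that equals $X_0$ near $\partial M_0$ and has no closed orbits.*

## 3. Periodic orbits of Chaplygin systems

### 3.1 Prescribing the gyroscopic tensor

Let $\mathcal V\to S$ be the quotient by $G$ of the vertical bundle of $Q$. The curvature of $D$ is the bundle map
$$\Psi:\Lambda^2TS\to\mathcal V,\qquad \Psi(Y,Z)=\operatorname{hor}[Y,Z]-[\operatorname{hor}Y,\operatorname{hor}Z].$$

**Proposition 3.1.**

1. *Suppose that $\Psi$ is injective on every fibre. Let $g$ be any metric and $\mathcal T$ any skew-symmetric $(1,2)$ tensor on $S$. Then some $G$-invariant metric on $Q$ has reduced metric $g$ and gyroscopic tensor $\mathcal T$.*
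2. *Every manifold $S$ is the base of a principal bundle with a connection of injective curvature.*

*Proof.* (1) Invariant metrics on $Q$ are the same as fibre metrics on $TQ/G=TS\oplus\mathcal V$. Since $\Psi$ is injective, there is a bundle map $b:\mathcal V\to TS$ with $b\circ\Psi=-\mathcal T$. Choose a fibre metric $|\cdot|_0$ on $\mathcal V$ and set
$$\|(Y,\xi)\|^2=|Y+b\xi|^2+|\xi|_0^2 .$$
This is positive definite and restricts to $g$ on horizontal vectors. The orthogonal projection of $(0,\xi)$ onto $D$ is $(b\xi,0)$. By (2.1), the gyroscopic tensor is $-b\circ\Psi=\mathcal T$.

(2) Embed $S$ in some $\mathbb R^n$, with coordinates $x_i$. Take $G=\mathbb R^{n(n-1)/2}$, $Q=S\times G$, and the constraints
$$\dot z_{ij}=x_i\dot x_j-x_j\dot x_i,\qquad i<j .$$
Up to sign, the components of $\Psi$ are $2\,dx_i\wedge dx_j$. These span $\Lambda^2T^*S$ at every point. ∎

It therefore suffices to construct $\mathcal T$ on $S$.

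### 3.2 A monotone quantity

Suppose that $\mathcal T$ has the form (1.1) for an arbitrary 1-form $\beta$. This is hypothesis (H) of García-Naranjo [7]. Equation (2.2) becomes
$$\nabla_vv=-\nabla U+|v|^2\beta^\sharp-\beta(v)v .$$

Fix the energy $h$, so that $|v|^2=2(h-U)$. Where $U<h$, let $e=v/|v|$ be the unit tangent of the trajectory. Taking the component normal to $e$ gives
$$\nabla_ee=W-\langle W,e\rangle e,\qquad W:=\beta^\sharp-\frac{\nabla U}{2(h-U)} . \tag{3.1}$$

For a unit vector field $E$, define the continuous function
$$\lambda_E=\min\{\langle\nabla_wE,w\rangle:\ w\perp E,\ |w|=1\}.$$

**Lemma 3.2.** *Suppose that $W=\nabla_EE+\kappa E$ on an open subset of $\{U<h\}$, where $E$ is a unit vector field and $\kappa$ is a function. Along every trajectory of energy $h$ in this set, $u=\langle e,E\rangle$ satisfies*
$$u'\ge(\kappa+\lambda_E)(1-u^2),$$
*where the prime is the derivative with respect to arclength.*

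*Proof.* Write $A=\nabla_EE$ and $e=uE+w$ with $w\perp E$, so that $|w|^2=1-u^2$. Every covariant derivative of $E$ is orthogonal to $E$. By (3.1),
$$\langle\nabla_ee,E\rangle=\kappa-u\big(\langle A,w\rangle+\kappa u\big).$$
We also have
$$\langle e,\nabla_eE\rangle=u\langle w,A\rangle+\langle w,\nabla_wE\rangle .$$
When we add these, the terms containing $A$ cancel, and
$$u'=\kappa(1-u^2)+\langle w,\nabla_wE\rangle\ge(\kappa+\lambda_E)(1-u^2).\qquad∎$$

### 3.3 Energy levels without periodic orbits

**Theorem 3.3.** *Let $(S,g)$ be a Riemannian manifold of dimension $r\ge3$, let $U$ be a function on $S$, and let $h$ be a regular value of $U$. Let $M$ be a compact Hill region with*
$$(-1)^r\chi(M)\ge0 .$$
*Then there is a Chaplygin system with shape space $S$, reduced metric $g$ and potential $U$ that has no periodic orbit of energy $h$ over $M$. Its gyroscopic tensor has the form (1.1).*

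*Proof.* **Step 1: the field $E$.** Put $N=(-1)^r\chi(M)$ and choose a set $Z$ of $N$ interior points of $M$. Remove small disjoint open geodesic balls centred at these points. The remainder $M_0$ is compact and connected. Removing an open $r$-ball subtracts $(-1)^r$ from the Euler characteristic, so
$$\chi(M_0)=\chi(M)-(-1)^rN=0 .$$

Near each removed ball, take the radial unit field $\nabla\rho$, where $\rho$ is the distance to the centre. Near $\partial M$, take $-\nabla U/|\nabla U|$. These fields point into $M_0$.

Apply Lemma 2.1, normalise the result, and continue it radially into the balls. We obtain a unit vector field $E$ on $M\setminus Z$ with three properties:

- $E=\nabla\rho$ near each point of $Z$.
- $E=-\nabla U/|\nabla U|$ on a collar $C$ of $\partial M$.
- $E$ has no closed orbits. Indeed, an orbit that meets a removed ball tends to its centre in backward time, and there are no closed orbits in $M_0$.

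**Step 2: the 1-form $\beta$.** Near $Z$ the orbits of $E$ are geodesics and the distance spheres are strictly convex. Hence $\nabla_EE=0$ and $\lambda_E>0$ on a punctured neighbourhood of $Z$. Outside any neighbourhood of $Z$, the function $\lambda_E$ is bounded. We may therefore choose a smooth function $k$ on $M$ that vanishes near $Z$ and satisfies
$$k+\lambda_E>0\quad\text{on }M\setminus Z .$$

Choose a smooth $\zeta:M\to[0,1]$ that equals $0$ near $\partial M$ and $1$ outside $C$. If $\partial M$ is empty, take $\zeta\equiv1$. Define
$$\beta^\sharp=\nabla_EE+kE+\zeta\,\frac{\nabla U}{2(h-U)} .$$
The first two terms vanish near $Z$, and the last vanishes near $\partial M$. So $\beta$ is smooth on $M$. Extend it to $S$, define $\mathcal T$ by (1.1), and realise $\mathcal T$ by Proposition 3.1.

On the interior of $M\setminus Z$, the field $W$ of (3.1) is
$$W=\nabla_EE+\kappa E,\qquad \kappa=k+(1-\zeta)\frac{|\nabla U|}{2(h-U)}\ge k .$$
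Here we used that $E=-\nabla U/|\nabla U|$ wherever $\zeta\ne1$. By Lemma 3.2, $u=\langle e,E\rangle$ is non-decreasing along trajectories in this set, and $u'>0$ whenever $|u|<1$.

**Step 3: passages through $Z$ and $\partial M$.** Let $s(t)$ be a solution of energy $h$ in $M$.

Suppose that $s(t_0)\in Z$. Then $v(t_0)\ne0$, so $s$ is a regular curve through the centre of a radial field. Thus $u\to-1$ as $t\uparrow t_0$, and $u\to+1$ as $t\downarrow t_0$.

Suppose that $s(t_0)\in\partial M$. Then $v(t_0)=0$ and the acceleration is $-\nabla U\neq0$. In local coordinates,
$$v(t)=(t-t_0)\,|\nabla U|\,E+o(t-t_0).$$
Again $u\to-1$ as $t\uparrow t_0$, and $u\to+1$ as $t\downarrow t_0$.

In both cases $t_0$ is an isolated exceptional time, at which $u$ jumps upwards.

**Step 4: conclusion.** By Steps 2 and 3, $u$ is non-decreasing along the whole solution. If the solution is periodic, $u$ is constant. There are then no jumps, so the solution avoids $Z\cup\partial M$. Moreover $u\equiv1$ or $u\equiv-1$, since otherwise $u'>0$. The solution therefore traces a closed orbit of $E$, which contradicts Step 1. ∎

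**Corollary 3.4.** *Let $(S,g)$ be a closed connected Riemannian manifold of dimension $r\ge3$ with $\chi(S)\ge0$. Then there is a purely kinetic Chaplygin system with shape space $S$ and reduced metric $g$ that has no periodic orbit at any energy.*

*Proof.* If $r$ is odd then $\chi(S)=0$. So in either parity Theorem 3.3 applies with $U=0$, $h=\frac12$ and $M=S$. Equation (2.2) is homogeneous when $U=0$, so all positive energies have the same trajectories. ∎

The hypothesis on $\chi$ holds for all spheres, all odd-dimensional closed manifolds and all simply connected closed $4$-manifolds. It also holds for closed hyperbolic $4$-manifolds. On these, a purely kinetic $\phi$-simple system has a periodic orbit in every non-trivial free homotopy class.

**Remark 3.5.** The function $u$ increases strictly outside a set of measure zero. By Poincaré recurrence, the energy levels of Theorem 3.3 carry no smooth invariant measure. The second question of the introduction therefore needs a different construction.

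### 3.4 Aperiodic systems with an invariant measure

**Theorem 3.6.** *Let $S$ be a closed connected manifold of dimension $r\ge3$ with a free action of $\mathbb T^2$. Then there is a purely kinetic Chaplygin system with shape space $S$ that has $\Theta=0$ and no periodic orbit. In particular, it preserves the Liouville measure.*

*Proof.* **Step 1: the metric.** Let $B=S/\mathbb T^2$ and $m=\dim B=r-2\ge1$. Choose a metric on $B$ with only countably many closed geodesics. For $m\ge2$, such metrics exist by the bumpy metric theorem [1]. For $m=1$, any metric will do.

Choose a principal connection on $S\to B$, and denote its horizontal lift by $Y\mapsto\widetilde Y$. Let $\Gamma\subset\mathbb T^2$ consist of the identity and the holonomies of all closed geodesics of $B$, including iterates and both orientations. Since $\mathbb T^2$ is abelian, holonomy does not depend on the base point. Hence $\Gamma$ is countable, and it is closed under inversion.

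The preimage of $\Gamma$ under $\exp:\mathbb R^2\to\mathbb T^2$ is countable, so its non-zero elements lie on countably many lines through the origin. Choose a basis $\xi_1,\xi_2$ of $\mathbb R^2$ with neither vector on these lines. Then
$$\exp(t\xi_i)\notin\Gamma\qquad\text{for all }t\ne0,\ i=1,2. \tag{3.2}$$

Let $X_1,X_2$ be the vector fields on $S$ generated by $\xi_1,\xi_2$. Define $g$ by declaring them orthonormal and orthogonal to the horizontal spaces, and by giving the horizontal spaces the metric of $B$.

**Step 2: the tensor.** Define a skew-symmetric tensor by
$$\begin{aligned}\mathcal T(\widetilde Y,\widetilde Z)&=\widetilde{[Y,Z]}-[\widetilde Y,\widetilde Z], &\qquad \mathcal T(X_1,\widetilde Y)&=-\widetilde Y,\\ \mathcal T(X_1,X_2)&=mX_2, &\qquad \mathcal T(X_2,\widetilde Y)&=0 .\end{aligned}$$
The first expression is the curvature of the connection, so it is tensorial and vertical. Realise $g$ and $\mathcal T$ by Proposition 3.1.

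The only non-zero terms in the trace occur in $\Theta(X_1)$. Each of the $m$ horizontal directions contributes $1$, and $X_2$ contributes $-m$. Hence $\Theta=0$.

**Step 3: the equations.** Write $v=v_1X_1+v_2X_2+\widetilde w$, where $w$ is the velocity of the projected curve $c(t)$ in $B$. Use (2.3) in a frame consisting of $X_1$, $X_2$ and the lifts of a local orthonormal frame of $B$.

The fields $X_1,X_2$ commute with each other and with these lifts. Moreover,
$$[\widetilde Y,\widetilde Z]+\mathcal T(\widetilde Y,\widetilde Z)=\widetilde{[Y,Z]} .$$
We obtain
$$\dot v_1=|w|^2-mv_2^2,\qquad \dot v_2=mv_1v_2,\qquad \nabla^B_ww=-v_1w . \tag{3.3}$$
The equations for $v_1,v_2,|w|$ are modelled on the Euler equations of a unimodular solvable group.

By the last equation, $c$ is either constant or a geodesic traversed with nowhere vanishing speed. By the second, $v_2$ is either identically zero or nowhere zero.

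**Step 4: no periodic orbits.** Suppose that $s(t)$ is a periodic orbit, of period $P$.

If $v_2\equiv0$, then $\dot v_1=|w|^2\ge0$. Periodicity forces $w\equiv0$, and $v_1$ is a non-zero constant. Closing up then requires $\exp(Pv_1\xi_1)=1$, which contradicts (3.2).

If $v_2$ is nowhere zero, the second equation of (3.3) gives
$$\int_0^Pv_1\,dt=\frac1m\Big[\log|v_2|\Big]_0^P=0,\qquad d:=\int_0^Pv_2\,dt\ne0 .$$
Let $\widetilde c$ be the horizontal lift of $c$ with $\widetilde c(0)=s(0)$. Then
$$s(t)=\widetilde c(t)\cdot\exp\Big(\xi_1\int_0^tv_1+\xi_2\int_0^tv_2\Big).$$
The curve $c|_{[0,P]}$ is constant or a closed geodesic, so $\widetilde c(P)=s(0)\cdot\gamma$ for some $\gamma\in\Gamma$. Since $s(P)=s(0)$ and the action is free,
$$\exp(d\,\xi_2)=\gamma^{-1}\in\Gamma .$$
This again contradicts (3.2). ∎

Theorem 3.6 applies to $\mathbb T^2\times B$ for every closed connected $B$ of positive dimension. It also applies to every compact connected Lie group of rank at least $2$ and dimension at least $3$.

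These systems have an invariant measure, but no change of time turns them into natural Hamiltonian systems, since those have periodic orbits. Other measure-preserving systems that admit no Chaplygin Hamiltonisation are known [10]. Here the obstruction is the absence of periodic orbits.

## 4. Examples

### 4.1 The Veselova constraints

Let $Q=\mathrm{SO}(n)$ and $G=\mathrm{SO}(n-1)$, so that $S=S^{n-1}$. The multi-dimensional Veselova constraints [6] require the angular velocity in space to lie in $e_n\wedge\mathbb R^{n-1}$.

For $a,b\in\mathbb R^{n-1}$ we have $[e_n\wedge a,e_n\wedge b]=\pm\,a\wedge b$. The curvature is therefore an isomorphism, and Proposition 3.1(1) applies to these constraints.

Hence, for every $n\ge4$, there is an $\mathrm{SO}(n-1)$-invariant kinetic energy for which the reduced system has no periodic orbit. Such an energy corresponds to an inertia operator that depends on the point of $S^{n-1}$. For the constant inertia operators of Fedorov and Jovanović [6], the same constraints give a $\phi$-simple system [8], which does have periodic orbits.

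### 4.2 The potential well

Take Euclidean space $S=\mathbb R^r$ with $r\ge4$ even, and let $U=\frac12|x|^2$ and $h>0$. The Hill region is a ball, so $(-1)^r\chi(M)=1$. The energy level is the round sphere $S^{2r-1}$, on which every orbit is periodic when $\mathcal T=0$.

Theorem 3.3 gives a gyroscopic tensor for which none is. Thus Seifert's theorem on brake orbits [19] has no analogue for general Chaplygin systems.

### 4.3 Arbitrarily small perturbations

Let $S$ be a compact connected Lie group of rank at least $2$, with a bi-invariant metric, and let $U=0$. Let $E$ be a left-invariant unit field generating a non-closed one-parameter subgroup. It is a unit Killing field, so $\nabla_EE=0$ and $\lambda_E=0$.

Take $\beta^\sharp=\varepsilon E$ in (1.1). Lemma 3.2 gives $u'\ge\varepsilon(1-u^2)$, so there is no periodic orbit for any $\varepsilon>0$. On $\mathrm{SU}(3)$, for example, an arbitrarily small real-analytic gyroscopic tensor destroys every closed geodesic.

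## 5. Future work

The main remaining question is whether aperiodic systems exist over Hill regions with $(-1)^r\chi(M)<0$. The simplest cases are the three-dimensional potential well and closed $4$-manifolds of negative Euler characteristic.

Our method cannot reach these cases. At a source of $E$ the function $u$ jumps from $-1$ to $+1$. At a non-degenerate zero of negative index there are incoming directions, along which it would jump downwards.

It would also be interesting to know whether Theorem 3.6 holds on spheres, which have no free $\mathbb T^2$-action.

## Appendix A. Proof of Lemma 2.1

We use the following form of the Wilson–Kuperberg plug. For each $r\ge3$ there is a smooth nowhere vanishing vector field on $\mathbb B^{r-1}\times[-1,1]$, with last coordinate $z$, such that:

- (a) it equals $\partial_z$ near the boundary;
- (b) it has no closed orbits;
- (c) an orbit that enters at $(x,-1)$ and later leaves does so at $(x,1)$;
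- (d) there is a non-empty open set of points $x$, the *trap*, whose orbits never leave.

For $r\ge4$ this is Wilson's plug [21], with irrational flows on its invariant tori. For $r=3$, Wilson's plug has finitely many closed orbits, and each is broken by inserting the plug of K. Kuperberg [12]. See also [13].

Since $\chi(M_0)=0$ and $M_0$ is connected, Hopf's theorem extends $X_0$ to a nowhere vanishing field $X$ on $M_0$. Because $X$ points inwards, its closed orbits avoid a collar of the boundary. They therefore lie in a compact subset $K$ of the interior.

Choose finitely many compact discs $\Sigma_1,\dots,\Sigma_n$ in the interior, transverse to $X$, whose union meets every orbit through $K$. We claim that there are finitely many *disjoint* transverse discs, each identified with $\mathbb B^{r-1}$, whose traps meet every orbit through $\Sigma_1\cup\dots\cup\Sigma_n$.

Suppose this has been arranged for $\Sigma_1,\dots,\Sigma_{j-1}$, and let $x\in\Sigma_j$. A short orbit segment through $x$ meets the discs already chosen in finitely many points. Take a small disc around $x$ in a slight enlargement of $\Sigma_j$, identified with $\mathbb B^{r-1}$ so that $x$ lies in its trap. If it is small enough, its translates by the flow avoid the earlier discs for an open interval of small times.

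Finitely many of these traps cover $\Sigma_j$. Translate the corresponding discs by distinct admissible times. They are then disjoint from one another and from the earlier discs, which proves the claim.

Thicken the discs to disjoint flow boxes in the interior of $M_0$, and replace $X$ in each box by the plug. By (a), the new field is smooth and equals $X_0$ near $\partial M_0$. It has no zeros.

Suppose it had a closed orbit. By (b), this orbit would not be contained in one box, and by (d) it would never enter a trap. By (c), replacing each passage through a box with the original segment would give a closed orbit of $X$ that misses all the traps. This contradicts their choice. ∎
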